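\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\erd}{Erd\H{o}s}
\newcommand{\fis}{\mathcal F}

\title{Exceptions to \erd's conjecture on sets without coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the size of the largest subset of $\{1,\dots,n\}$ with no $k+1$ pairwise coprime elements. \erd\ conjectured that the multiples of the first $k$ primes attain this size whenever $n$ is at least the $k$th prime. This is known to fail for infinitely many $k$, and Chen and Zhou conjectured that these $k$ have density zero. We regard an integer as the multiset of its prime factors and relate this problem to matching problems for set systems. We disprove the conjecture of Chen and Zhou: for every $M$, a positive proportion of all $k$ admit an $n$ for which $f(n,k)$ exceeds \erd's value by at least $M$. We also show that the excess is infinitely often larger than any fixed power of $\log k$, and we determine $f(n,k)$ for all $n$ when $k$ is sufficiently large.
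\end{abstract}

\section{Introduction}\label{intro}

Meagher and Purdy~\cite{MP1,MP2} obtained intersection theorems for multisets from theorems for sets. Their method rests on two facts: disjointness of multisets depends only on the supports, and repetitions can be recorded by extra points. Similar facts hold for integers. Two integers are coprime exactly when their multisets of prime factors are disjoint.

Our main result is that a conjecture of \erd\ on sets with no $k+1$ pairwise coprime elements is false for a positive proportion of all $k$. This disproves a conjecture of Chen and Zhou. The same argument answers a question of Kiss, S\'andor and Yang on how badly \erd's conjecture can fail. We then give the size of the largest such set for every sufficiently large $k$. For these $k$, the one construction used in our main result accounts for every failure of the conjecture.

The rest of this section contains notation and the history of the problem. Section~\ref{primes} lists the results on prime numbers that we need. Section~\ref{exc} concerns the values of $k$ for which the conjecture fails, and Section~\ref{largest} concerns the largest sets. Some open problems are collected in Section~\ref{open}.

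\subsection{Notation and definitions}

We write $[x,y]$ for the set of integers from $x$ to $y$, and $[y]$ for $[1,y]$. The $i$th prime is $p_i$, and $\pi(x)$ is the number of primes not exceeding $x$. Logarithms are natural. The \textsl{support} of a positive integer $a$ is the set
\[ S_a=\{i : p_i \mid a\}. \]
A set of integers has \textsl{property $P(k)$} if no $k+1$ of its elements are pairwise coprime, and $f(n,k)$ is the maximum size of a subset of $[n]$ with this property. The set
\[ E_k(n)=\{a\in[n] : S_a\cap[k]\neq\emptyset\} \]
has property $P(k)$. We define the \textsl{excess} of $k$ to be
\[ e(k)=\sup_{n\geq p_k}\big(f(n,k)-|E_k(n)|\big), \]
and we call $k$ \textsl{exceptional} if $e(k)>0$. (For $n<p_k$ it is trivial that $f(n,k)=n$.)

\subsection{Background}

In 1962, \erd~\cite{E} conjectured that $f(n,k)=|E_k(n)|$ for all $n\geq p_k$, that is, that no $k$ is exceptional. The conjecture has been verified for $k\leq 4$; see~\cite{CZ,KSY} for the history of these cases. Ahlswede and Khachatrian disproved it, and then showed that each $k$ has only finitely many counterexamples.

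\begin{theorem}[Ahlswede and Khachatrian~\cite{AK1,AK2}]
The integer $212$ is exceptional. For every $k$, the equality $f(n,k)=|E_k(n)|$ holds when $n$ is sufficiently large relative to $k$.
\end{theorem}

The counterexample belongs to the following class of sets. For $0\leq t\leq k$, let
\[ A_{(t)}=\big\{a\in[n] : S_a\cap[k-t]\neq\emptyset \ \text{ or }\ |S_a\cap[k+1-t,\,k+1+t]|\geq2\big\}. \]
Thus $A_{(0)}=E_k(n)$. Among pairwise coprime elements of $A_{(t)}$, at most $k-t$ satisfy the first condition and at most $t$ satisfy the second, so $A_{(t)}$ has property $P(k)$. For example, if $k=212$ and $n=1321\cdot1327$, then $A_{(4)}$ contains ten integers outside $E_k(n)$ and omits only eight elements of $E_k(n)$.

Chen and Zhou~\cite{CZ} showed that $211$ is also exceptional. They conjectured that \textsl{the exceptional integers have density zero} \cite[Conjecture~4]{CZ}. Kiss, S\'andor and Yang later combined sets of this type with a theorem of Pintz on consecutive prime gaps.

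\begin{theorem}[Kiss, S\'andor and Yang~\cite{KSY}]
The sequence $e(k)$ is unbounded. In particular, infinitely many integers are exceptional.
\end{theorem}

They asked for a function $g(k)\to\infty$ with $\limsup e(k)/g(k)>0$ \cite[Problem~1]{KSY}. Their proof looks for a run of close primes followed at once by a much larger gap, and it gives no positive lower bound on the density. We will instead allow the imbalance between the primes on either side of $p_k$ to occur at any scale.

\section{Theorems for prime numbers}\label{primes}

Besides the prime number theorem and Rosser's inequality $p_k>k\log k$~\cite{R}, we need three known results. The first two are used in Section~\ref{exc} and the third in Section~\ref{largest}.

The first is the case $q=1$ of~\cite[Theorem~3.3]{May}.

\begin{theorem}[Maynard~\cite{May}]\label{maynard}
For every positive integer $m$ there is a $\delta>0$ such that, for all sufficiently large $x$, at least $\delta\pi(x)$ of the primes $p_i\leq x$ satisfy $p_{i+m}-p_i\leq\log x$.
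\end{theorem}

\begin{theorem}[Maier~\cite{Mai}]\label{maier}
For every $\lambda>1$,
\[ \limsup_{x\to\infty}\frac{\pi\big(x+(\log x)^\lambda\big)-\pi(x)}{(\log x)^{\lambda-1}}>1. \]
\end{theorem}

Let $\Phi(x,z)$ be the number of positive integers not exceeding $x$ that have no prime factor less than or equal to $z$.

\begin{theorem}[see {\cite[Chapter~III.6]{T}}]
Uniformly for $x\geq z\geq2$,
\[ \Phi(x,z)=\frac{x\,\omega(\log x/\log z)-z}{\log z}+O\left(\frac{x}{(\log z)^2}\right), \]
where $\omega$ is Buchstab's function, which satisfies $\frac12\leq\omega(u)\leq1$ for $u\geq1$.
\end{theorem}

Since $\Phi(x,z)\leq1$ for $x<z$, it follows that for all sufficiently large $z$,
\begin{equation}\label{sieve}
\Phi(x,z)\leq\frac{2x}{\log z}+1\quad(x>0),\qquad
\Phi(x,z)\geq\frac{x}{3\log z}\quad(x\geq z^{3/2}).
\end{equation}

\section{Exceptional values of $k$}\label{exc}

Let $C(n)$ be the graph on $[2,n]$ in which two integers are adjacent when they are coprime. The map $a\mapsto S_a$ is a homomorphism from $C(n)$ to the disjointness graph on non-empty finite sets, and it also preserves non-adjacency. For integers with only large prime factors, we can get a bijection by adding two extra points.

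Suppose that $n<p_i^3$, and let $V_i(n)$ be the set of integers in $[2,n]$ with no prime factor less than $p_i$. Take the integers $i,i+1,\dots$ as vertices, together with two extra vertices $u$ and $v$. For distinct $h,j\geq i$, set
\[ \gamma(\{h,j\})=p_hp_j,\qquad \gamma(\{h,u\})=p_h,\qquad \gamma(\{h,v\})=p_h^2. \]
Let $\Gamma_i(n)$ be the graph whose edges are those pairs $X$ of these three types with $\gamma(X)\leq n$. On the pairs that avoid $u$, the map $\gamma$ is the bijection of~\cite{MP1} for multisets of size two.

\begin{prop}\label{hom}
If $n<p_i^3$, then the following hold.
\begin{enumerate}
\item $\gamma$ is a bijection from the edge set of $\Gamma_i(n)$ to $V_i(n)$.
\item The support of $\gamma(X)$ is $X\setminus\{u,v\}$.
\item $\gamma$ is a homomorphism from the disjointness graph on the edges of $\Gamma_i(n)$ to $C(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
An element of $V_i(n)$ has one or two prime factors, counted with multiplicity. This gives the first statement. The second is immediate from the definition, and it implies the third.
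\end{proof}

Take $i=k+1-t$. The sets $E_k(n)$ and $A_{(t)}$ agree outside $V_i(n)$. Inside $V_i(n)$, the first corresponds to the edges meeting the $t$ vertices $[k+1-t,k]$, and the second to the edges contained in the $2t+1$ vertices $[k+1-t,k+1+t]$. These are the two extremal configurations in the theorem of \erd\ and Gallai~\cite{EG} on graphs with no $t+1$ disjoint edges. Comparing them shows that the primes satisfy an approximate concavity inequality around every $k$ of small excess. (Inequalities of this shape were studied by Pomerance~\cite{P}.)

\begin{lemma}\label{concave}
Let $i$, $k$, $r$ and $U$ be positive integers with $i\leq k<i+U$, $r\geq3\sqrt U$ and $p_{2k+3-i}\leq p_i^2$. If $e(k)<U$, then
\[ p_i\,p_{2k+3-i}\leq p_{k+r}^2. \]
\end{lemma}

\begin{proof}
Set $t=k+1-i$, so that $1\leq t\leq U$ and $2k+3-i=k+2+t$. Set $n=p_{k+r}^2$ and suppose that $n<p_ip_{k+2+t}$. Then $r\leq t+1$ and $n<p_i^3$, so Proposition~\ref{hom} applies.

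The graph $\Gamma_i(n)$ has no edge $\{h,j\}$ with $j\geq k+2+t$. Hence every element of $E_k(n)\setminus A_{(t)}$ corresponds to an edge from $[i,k]$ to $u$ or $v$, and there are at most $2t$ such edges. On the other hand, every pair in $[k+1,k+r]$ is an edge, and it corresponds to an element of $A_{(t)}\setminus E_k(n)$. Therefore
\[ e(k)\geq\binom r2-2t\geq\frac{9U-3\sqrt U}{2}-2U\geq U, \]
a contradiction.
\end{proof}

Write $D_i(j)=\log(p_j/p_i)$. The conclusion of Lemma~\ref{concave} says that
\begin{equation}\label{double}
D_i(j)\leq2D_i(k+r)\qquad\text{for all } j\leq2k+3-i.
\end{equation}
So if the primes after $p_i$ are unusually dense at one scale, they are nearly as dense at twice that scale, unless an index near the midpoint has large excess. Repeating this, a cluster of primes would eventually contradict the prime number theorem. The repetition involves about $\log i$ scales, and the point of the next lemma is to avoid losing a factor of this size in the count.

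\begin{lemma}\label{count}
Let $m\geq6400$ be an integer and let $K$ be sufficiently large. Define
\begin{align*}
I&=\{i\in[K,2K-1] : p_{i+m}-p_i\leq2\log K\},\\
B&=\{k\in[K,3K] : e(k)\geq m\}.
\end{align*}
Then $|I|\leq18|B|$.
\end{lemma}

\begin{proof}
Let $U_j=2^jm$ and $r_j=\lceil3\sqrt{U_j}\,\rceil$, and choose $J$ with $K/2<U_J\leq K$. Since $r_j\leq4\sqrt{U_j}$,
\begin{equation}\label{rsum}
\sum_{j\geq1}\frac{2r_j}{U_j}\leq\frac{8}{(\sqrt2-1)\sqrt m}\leq\frac14.
\end{equation}
For an integer $c$, let $\ell(c)$ be the least $\ell\geq0$ such that $c+\ell\notin B$. For $i\in[K,2K-1]$, set $x_J=i+U_J/4$, and for $j=J,J-1,\dots,1$ set
\[ c_j=\left\lfloor\frac{i+x_j}{2}\right\rfloor,\qquad k_j=c_j+\ell(c_j),\qquad x_{j-1}=k_j+r_j. \]
These integers are all at least $i$, and we regard them as functions of $i$. The map $c\mapsto c+\ell(c)$ is non-decreasing, so by induction each $x_j$ is a non-decreasing function of $i$. Hence $c_j$ is non-decreasing and $c_j(i+2)>c_j(i)$. In particular, $c_j$ takes each value at most twice.

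Call $i$ \textsl{controlled} if $x_j\leq i+U_j$ for all $j\in[0,J]$. We show that at most $18|B|$ indices are not controlled, and that no element of $I$ is controlled.

Partition $B$ into \textsl{runs}, that is, maximal sets of consecutive integers. If $c$ lies in a run $R$, then $\ell(c)\leq|R|$. Let $W$ be the set of all $i$ such that $[i,i+|R|]$ meets $R$ for some run $R$. Each run contributes at most $2|R|$ indices, so $|W|\leq2|B|$. Next, define
\[ w(i)=\sum\frac{|R|}{U_j}, \]
where the sum is over all pairs $(j,R)$ such that $j\in[J]$, $R$ is a run, $c_j(i)\in R$ and $|R|<U_j$. Since $c_j$ takes each value at most twice,
\[ \sum_{i=K}^{2K-1}w(i)\leq\sum_R\ \sum_{j:\,U_j>|R|}\frac{2|R|^2}{U_j}\leq\sum_R4|R|=4|B|. \]
Thus $w(i)>1/4$ for at most $16|B|$ indices.

Suppose that $i\notin W$ and $w(i)\leq1/4$. Set $y_j=(x_j-i)/U_j$. Then $y_J=1/4$ and
\begin{equation}\label{rec}
y_{j-1}\leq y_j+\frac{2\ell(c_j)}{U_j}+\frac{2r_j}{U_j}.
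\end{equation}
Assume that $y_h\leq1$ for all $h\in[j,J]$, where $j\geq1$. For these $h$ we have $c_h\in[i,i+U_h]$. Since $i\notin W$, a run containing $c_h$ has fewer than $U_h$ elements. Therefore
\[ \sum_{h=j}^J\frac{\ell(c_h)}{U_h}\leq w(i)\leq\frac14, \]
and \eqref{rsum} and \eqref{rec} give $y_{j-1}\leq\frac14+\frac12+\frac14=1$. By induction, $i$ is controlled. So at most $18|B|$ indices are not controlled.

Finally, suppose that some $i\in I$ is controlled, and let $j\in[J]$. Then
\[ K\leq i\leq k_j<x_{j-1}\leq i+U_{j-1}\leq3K. \]
Since $k_j\notin B$, we have $e(k_j)<m\leq U_j$. Also $x_j\leq2k_j+3-i\leq4K$, and $p_{4K}\leq p_K^2$ for large $K$. We can therefore apply Lemma~\ref{concave} to $i$, $k_j$, $r_j$ and $U_j$, and \eqref{double} gives $D_i(x_j)\leq2D_i(x_{j-1})$. As $x_0\leq i+m$, it follows that
\[ D_i(x_J)\leq2^JD_i(i+m)\leq\frac Km\cdot\frac{p_{i+m}-p_i}{p_i}\leq\frac Km\cdot\frac{2\log K}{K\log K}=\frac2m. \]
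But $x_J\geq\frac{17}{16}i$, so the prime number theorem gives $D_i(x_J)\geq\log\frac{17}{16}-o(1)$ as $K\to\infty$. This is a contradiction for large $K$.
\end{proof}

We can now disprove the conjecture of Chen and Zhou.

\begin{theorem}\label{main}
For every positive integer $M$,
\[ \liminf_{N\to\infty}\frac{|\{k\leq N : e(k)\geq M\}|}{N}>0. \]
In particular, \erd's conjecture is false for a set of $k$ of positive lower density.
\end{theorem}

\begin{proof}
Let $m=\max\{M,6400\}$ and take $\delta$ from Theorem~\ref{maynard}. Let $N$ be large and set $L=\lfloor N/3\rfloor$. Applying Theorem~\ref{maynard} with $x=p_L$, we find at least $\delta L/2$ indices $i$ with $\delta L/2<i\leq L$ and $p_{i+m}-p_i\leq\log p_L$.

Each of these indices lies in $[K,2K-1]$ for a power of two $K$ with $\delta L/4<K\leq L$. For large $N$, all such $K$ satisfy $\log p_L\leq2\log K$. Apply Lemma~\ref{count} to each such $K$ and add the results. An integer belongs to at most two of the intervals $[K,3K]$, so
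\[ \frac{\delta L}{2}\leq36\,|\{k\leq3L : e(k)\geq m\}|. \]
The lower limit in the theorem is therefore at least $\delta/216$.
\end{proof}

Starting from a longer dense interval gives larger values of the excess. The next theorem shows that the function requested in~\cite{KSY} can be taken to be any power of $\log k$.

\begin{theorem}\label{large excess}
For every $\alpha>0$, there are infinitely many $k$ with $e(k)\geq(\log k)^\alpha$.
\end{theorem}

\begin{proof}
Suppose that $e(k)<(\log k)^\alpha$ for all large $k$. Apply Theorem~\ref{maier} with $\lambda=\alpha+2$. There are an $\eta\in(0,1)$ and arbitrarily large $x$ such that the primes in the real interval $(x,x+(\log x)^\lambda]$ are $p_i,\dots,p_{i+T_0}$, with
\[ (1+2\eta)(\log x)^{\lambda-1}\leq T_0\leq(\log x)^\lambda. \]
Since $i\sim x/\log x$, for large $x$ we have
\[ D_i(i+T_0)\leq\frac{(\log x)^\lambda}{x}\leq\frac{T_0}{(1+\eta)i}, \]
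and $e(k)<T_0$ for all $k\in[i,2i]$.

Define $r_j=\lceil3\sqrt{T_j}\,\rceil$ and $T_{j+1}=2(T_j-r_j)$. As $T_0$ is large, $\frac32T_j\leq T_{j+1}\leq2T_j$. Let $J$ be the least index with $T_J\geq\eta i/4$, so that $T_J\leq\eta i/2$. For $j<J$, Lemma~\ref{concave} with $U=T_j$, $r=r_j$ and $k=i+T_j-r_j$ gives
\[ D_i(i+T_{j+1})\leq2D_i(i+T_j). \]
Moreover $\sum_jr_j/T_j=O(T_0^{-1/2})$, and so $2^JT_0=(1+o(1))T_J$. Hence
\[ D_i(i+T_J)\leq2^JD_i(i+T_0)\leq\frac{1+o(1)}{1+\eta}\cdot\frac{T_J}{i}. \]
On the other hand, the prime number theorem gives
\[ D_i(i+T_J)=\log\left(1+\frac{T_J}{i}\right)+o(1)\geq\left(1-\frac\eta4-o(1)\right)\frac{T_J}{i}. \]
These bounds are incompatible, since $(1+\eta)(1-\eta/4)>1$.
\end{proof}

The density given by Theorem~\ref{main} is very small, but the true density is probably one. For a given $k$, let
\[ d_j=\frac{p_{k+j+1}-p_{k+j}}{\log p_k}. \]
By the \textsl{Poisson hypothesis} we mean the following unproved statement: for every $h$, if $k$ is chosen uniformly from $[h+1,K]$, then as $K\to\infty$ the vector $(d_{-h},\dots,d_h)$ converges in distribution to a vector of independent exponential variables of mean one. This is the standard model for prime gaps, and it goes back to Gallagher's work~\cite{G} on the Hardy--Littlewood conjectures. It is assumed only in the next proposition.

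\begin{prop}\label{poisson}
If the Poisson hypothesis holds, then for every $M$ the set of $k$ with $e(k)\geq M$ has density one.
\end{prop}

\begin{proof}
We may assume that $M\geq9$. For an integer $t\geq M$, let $r=\lceil3\sqrt t\,\rceil$ and
\[ Z_t=\frac{p_{k+2+t}+p_{k+1-t}-2p_{k+r}}{\log p_k}=\sum_{j=r}^{t+1}d_j-\sum_{j=1-t}^{r-1}d_j. \]
First replace the $d_j$ by independent exponential variables. Then $Z_t$ has mean $3-2r$ and variance $2t+1$. By the central limit theorem, the probability that $Z_t>\sqrt t$ tends to a positive limit. So the event $\limsup Z_t/\sqrt t\geq1$ has positive probability. It is a tail event, and hence it has probability one.

Given $\varepsilon>0$, we can therefore choose $T$ and $H$ such that, with probability at least $1-\varepsilon$, we have $Z_t>1$ for some $t\in[M,T]$ and $d_j<H$ whenever $|j|\leq T+1$. This is an open condition on finitely many $d_j$. By the hypothesis, the actual gaps satisfy it for a set of $k$ of lower density at least $1-\varepsilon$.

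For such $k$ and $t$, write $p_{k+2+t}=p_{k+r}+a$ and $p_{k+1-t}=p_{k+r}-b$. Then $a-b>\log p_k$ and $ab=O((\log p_k)^2)$. For large $k$ it follows that $p_{k+1-t}\,p_{k+2+t}>p_{k+r}^2$. Lemma~\ref{concave}, with $i=k+1-t$ and $U=t$, now shows that $e(k)\geq t\geq M$.
\end{proof}

\section{Largest sets with property $P(k)$}\label{largest}

This section is devoted to the following theorem, which shows that for large $k$ the sets $A_{(t)}$ cannot be improved upon.

\begin{theorem}\label{exact}
There is a constant $k_0$ such that, for all $k\geq k_0$ and all $n\geq p_k$,
\[ f(n,k)=\max_{0\leq t\leq k}|A_{(t)}|. \]
\end{theorem}

As in~\cite{MP2}, we first compress an extremal set and then work with its supports. Compressions of this kind were introduced for the present problem by Ahlswede and Khachatrian~\cite{AK1,AK2}. Let $i<j$. If $j\in S_a$ and $i\notin S_a$, let $a_{ij}$ be the integer obtained from $a$ by replacing every factor $p_j$ with $p_i$.

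\begin{lemma}\label{compress}
If $n\geq p_k$, then there is a set $A\subseteq[2,n]$ of size $f(n,k)$ with property $P(k)$ that satisfies the following conditions.
\begin{enumerate}
\item If $a\in A$, $b\in[n]$ and $S_a\subseteq S_b$, then $b\in A$.
\item If $a\in A$ and $a_{ij}$ is defined, then $a_{ij}\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set with property $P(k)$ omits one of $1,p_1,\dots,p_k$. If it contains $1$, then replacing $1$ by an omitted integer preserves the property, because $1$ is coprime to every integer. So some largest set avoids $1$. Among such sets, choose $A$ with the least sum of elements.

In the first condition, every integer coprime to $b$ is coprime to $a$. Thus $A\cup\{b\}$ has property $P(k)$, and so $b\in A$.

For the second condition, fix $i<j$. Form $A'$ from $A$ by replacing $a$ with $a_{ij}$ whenever $a_{ij}$ is defined and is not in $A$. Then $|A'|=|A|$. Suppose that $b_0,\dots,b_k\in A'$ are pairwise coprime. All the new elements are multiples of $p_i$, so exactly one of these integers is new, say $b_0=a_{ij}$. If $p_j$ divides none of the others, then $a,b_1,\dots,b_k$ are pairwise coprime elements of $A$. Otherwise we may assume that $p_j\mid b_1$. Since $b_1$ was not replaced, $(b_1)_{ij}\in A$, and $a,(b_1)_{ij},b_2,\dots,b_k$ are pairwise coprime elements of $A$. Both cases are impossible, so $A'$ has property $P(k)$. The minimality of the sum gives $A'=A$.
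\end{proof}

From now on, $k$ is sufficiently large and $A$ is a set given by Lemma~\ref{compress}. Let $\fis=\{S_a : a\in A\}$. An integer in $[n]$ belongs to $A$ if and only if its support belongs to $\fis$, and $\fis$ has no $k+1$ pairwise disjoint members. Also $\fis$ is \textsl{shifted}: if $\{s_1<\dots<s_r\}\in\fis$ and $s_1'<\dots<s_r'$ are positive integers with $s_j'\leq s_j$ for all $j$, then $\{s_1',\dots,s_r'\}\in\fis$. Let $G=A\setminus E_k(n)$. Since $A$ is a largest set,
\begin{equation}\label{gain}
|G|\geq|E_k(n)\setminus A|.
\end{equation}

We first treat the range in which the counterexamples occur. The choice of $t$ below comes from the usual proof of the \erd--Gallai theorem by shifting.

\begin{lemma}\label{small n}
If $n<p_k^3$, then $A\subseteq A_{(t)}$ for some $t\in[0,k]$.
\end{lemma}

\begin{proof}
If $G$ is empty, take $t=0$. Otherwise, let $p_1,\dots,p_s$ be the primes in $A$. An element of $G$ is coprime to $p_1,\dots,p_k$, so $s<k$. Hence $G$ contains no prime power. Since $n<p_k^3$, every element of $G$ has the form $p_hp_j$ with $k<h<j$. In particular, $\{k+1,k+2\}\in\fis$ and $n>p_k^2$.

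The singletons $\{1\},\dots,\{s\}$ and the pairs $\{k+1-t,k+2+t\}$ for $0\leq t\leq k-s$ are $k+1$ pairwise disjoint sets. So for some $t\in[k-s]$ the pair is not in $\fis$. Set $i=k+1-t$, and note that $i>s$. Since $\fis$ is shifted, it contains no singleton $\{h\}$ with $h\geq i$, and no pair $\{h,j\}$ with $i\leq h<j$ and $j\geq k+2+t$.

If $n<p_i^3$, then by Proposition~\ref{hom} each element of $A\cap V_i(n)$ corresponds to an edge contained in $[i,k+1+t]$. All other elements of $A$ are divisible by one of $p_1,\dots,p_{k-t}$. Thus $A\subseteq A_{(t)}$.

It remains to rule out $n\geq p_i^3$. The missing pairs show that
\[ |G|\leq\binom{t+1}{2}\qquad\text{and}\qquad|E_k(n)\setminus A|\geq\sum_{h=i}^k\max\{0,\ \pi(n/p_h)-2k-1\}. \]
We consider two cases, each of which contradicts \eqref{gain}.

\begin{enumerate}
\item Case 1: $t<0.99k$.

Then $p_i\geq p_k/200$, so $n/p_h\geq p_k^2/200^3$ and $\pi(n/p_h)\geq4k$ for all $h\leq k$. The sum is at least $t(2k-1)$, which exceeds $\binom{t+1}{2}$.

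\item Case 2: $t\geq0.99k$.

The sum includes all $h$ with $k/50\leq h\leq k/10$. For these $h$, the prime number theorem and $n>p_k^2$ give $\pi(n/p_h)\geq(1-o(1))k^2/h$ uniformly. The sum is therefore at least $(\log5-\frac4{25}-o(1))k^2$, which exceeds $k^2\geq\binom{t+1}{2}$.\qedhere
\end{enumerate}
\end{proof}

For the remaining values of $n$ we adapt Frankl's proof~\cite{F} of the matching theorem that is used in~\cite{MP2}. Set $y=p_k$ and $X=n/y$. For $i\in[k]$, let $L_i$ be the set of positive integers $m\leq X$ such that $m$ has no prime factor less than or equal to $y$ and $p_im\in A$. By Lemma~\ref{compress},
\[ L_1\supseteq L_2\supseteq\dots\supseteq L_k. \]
The next lemma is a multiset form of the shadow inequality in~\cite{F}. A shadow inequality is also used in~\cite{AK2}.

\begin{lemma}\label{shadow}
$|G|\leq(k+1)|L_k|$.
\end{lemma}

\begin{proof}
Let $a\in G$ and $S_a=\{s_1<\dots<s_r\}$. If $s_j\geq(k+1)j$ for all $j$, then $\fis$ contains the $k+1$ disjoint sets $\{(k+1)(j-1)+i : j\in[r]\}$, where $i\in[k+1]$. This is impossible, so there is a largest $w\geq1$ with
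\[ |S_a\cap[(k+1)w-1]|\geq w, \]
and by maximality equality holds. For each $h\in S_a\cap[(k+1)w-1]$, let $a$ send weight $1/w$ to $m=a/p_h$. Then $m\leq X$ and $m\in L_k$. Indeed, $p_km\in A$ by the first condition of Lemma~\ref{compress} if $p_h\mid m$, and by the second otherwise.

Each element of $G$ sends total weight one, so it suffices to show that each $m$ receives at most $k+1$. If $p_h\mid m$, then $S_m=S_a$. So $m$ determines $w$, there are at most $w$ choices for $h$, and these contribute at most $1$. If $p_h\nmid m$, then $w$ is the largest integer with $|S_m\cap[(k+1)w-1]|\geq w-1$, so again $m$ determines $w$. Now $h$ is one of the $k(w-1)$ elements of $[k+1,(k+1)w-1]\setminus S_m$, and these contribute less than $k$.
\end{proof}

For an integer $z\geq y$, let $\sigma_z(a)$ be the sum of $1/p$ over the primes $p>z$ that divide $a$. We say that $a$ is \textsl{$z$-light} if $\sigma_z(a)\leq1/(50k)$.

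\begin{lemma}\label{light}
There is an absolute constant $C$ such that, for every $x$, at most $Cxe^{-2z/k}$ positive integers up to $x$ fail to be $z$-light.
\end{lemma}

\begin{proof}
For $p>z$, let $\beta_p=e^{100z/p}-1\leq e^{100}z/p$. Expanding the product,
\[ \sum_{a\leq x}e^{100z\sigma_z(a)}=\sum_{a\leq x}\ \prod_{p\mid a,\ p>z}(1+\beta_p)\leq x\prod_{p>z}\left(1+\frac{\beta_p}{p}\right)\leq x\exp(e^{100}). \]
An integer that is not $z$-light contributes more than $e^{2z/k}$ to this sum.
\end{proof}

\begin{lemma}\label{large n}
If $n\geq p_k^3$, then $A\subseteq A_{(0)}$.
\end{lemma}

\begin{proof}
We have $k\leq y\leq\sqrt X$ and $\log n\leq\frac32\log X$. The function $w\log(2w)e^{-2w/k}$ is decreasing for $w\geq k$, and $y>k\log k$. Thus, as $k\to\infty$,
\begin{equation}\label{tail}
\sup_{w\geq y}\ w\log(2w)e^{-2w/k}=o(1).
\end{equation}

Suppose that $G$ is not empty. Let $z\geq y$ be the least integer such that $G$ contains a $z$-light element, and let $a_0$ be such an element. An integer $a\leq n$ has at most $\log n$ prime factors greater than $y$, so $\sigma_w(a)\leq(\log n)/w$ for $w\geq y$. Hence $z$ exists, and $z\leq\max\{y,\,50k\log n+1\}\leq X^{2/3}$. Let $R$ be the set of positive integers up to $X$ with no prime factor less than or equal to $z$, and let $\rho=|R|$. By \eqref{sieve},
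\[ \rho\geq\frac{X}{3\log z}\geq\frac{X}{2\log X}. \]

By Lemma~\ref{light} and \eqref{tail}, the number of elements of $R$ that are not $z$-light is at most
\[ 3C\rho(\log z)e^{-2z/k}\leq\frac{\rho}{8k}. \]
If $a\leq n$ is $z$-light, then by \eqref{sieve} the number of elements of $R$ that are not coprime to $a$ is at most
\[ \sum_{p\mid a,\ p>z}\Phi(X/p,z)\leq\frac{2X\sigma_z(a)}{\log z}+\log n\leq\frac{6\rho}{50k}+\log n\leq\frac{\rho}{8k}. \]

For $i=k,k-1,\dots,1$ in turn, try to choose a $z$-light integer $m_i\in L_i\cap R$ that is coprime to $a_0$ and to all the earlier choices. If every step succeeded, then $a_0,p_km_k,\dots,p_1m_1$ would be $k+1$ pairwise coprime elements of $A$. So the process stops at some $i$. Set $b=k+1-i$. Every element of $L_i\cap R$ either fails to be $z$-light or shares a factor with one of the $b$ integers $a_0,m_k,\dots,m_{i+1}$. Thus
\[ |L_i\cap R|\leq\frac{(b+1)\rho}{8k}\leq\frac{b\rho}{4k}\leq\frac\rho4. \]
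The products $p_jm$ with $j\in[i,k]$ and $m\in R\setminus L_i$ are distinct elements of $E_k(n)\setminus A$. Therefore $|E_k(n)\setminus A|\geq3b\rho/4$.

If $z=y$, then $L_k\subseteq L_i\subseteq R$, and Lemma~\ref{shadow} gives
\[ |G|\leq\frac{(k+1)b\rho}{4k}\leq\frac{b\rho}{2}. \]
If $z>y$, set $w=z-1$. No element of $G$ is $w$-light, so Lemma~\ref{light} and \eqref{tail} give
\[ |G|\leq CyXe^{-2w/k}\leq3C\rho\,w\log(2w)e^{-2w/k}\leq\frac\rho2. \]
In either case we have contradicted \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Each $A_{(t)}$ has property $P(k)$. By Lemmas~\ref{small n} and~\ref{large n}, the set $A$, which has size $f(n,k)$, is contained in one of them.
\end{proof}

\section{Open questions}\label{open}

Proposition~\ref{poisson} suggests that almost every $k$ is exceptional, but we have no unconditional proof of this. Lemma~\ref{count} produces only a constant multiple of the number of clusters in Theorem~\ref{maynard}, so this method gives a small density. We also do not know whether infinitely many $k$ fail to be exceptional, a question raised in~\cite{CZ}. By Theorem~\ref{exact}, this is now a question about the distribution of the primes alone.

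The constant $k_0$ that comes from our proof of Theorem~\ref{exact} is enormous. We conjecture that the formula holds for every $k$. If so, the least exceptional integer could be found by comparing the sets $A_{(t)}$.

Finally, Theorem~\ref{large excess} is limited by what is known about irregularities in the distribution of primes. It would be interesting to decide whether $e(k)\geq k^c$ infinitely often for some $c>0$.

\end{document}
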